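\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=red!50!black,citecolor=green!40!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{invariant}[lemma]{Invariant}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}

\newtcolorbox{tbox}{colback=white,arc=0pt,boxrule=0.8pt,left=4pt,right=4pt}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\match}{\textnormal{\texttt{match}}}
\newcommand{\unmatch}{\textnormal{\texttt{unmatch}}}
\newcommand{\activate}{\textnormal{\texttt{activate}}}
\newcommand{\release}{\textnormal{\texttt{release}}}

\title{Fully Dynamic Hypergraph Maximal Matching via Bounded Buckets:\\ A Short Proof of $O(r^2)$ Update Time}
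\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic set cover problem, elements are inserted and deleted, each lying in at most $f$ sets, and a small cover has to be maintained. A theorem of Assadi and Solomon [ESA'21] states that an $f$-approximate cover can be maintained against an oblivious adversary in $O(f^2)$ amortized update time, in expectation and with high probability. It follows from an $O(r^2)$ bound for maximal matching in hypergraphs of rank $r$.

\medskip

We give a short, self-contained proof of both statements through a simpler algorithm. Each vertex keeps one bucket of hyperedges per level. Hyperedges enter the buckets one at a time, and when a bucket fills up, a random member is matched and the bucket is emptied. The algorithm has no recursion and a single sampling rule. Its analysis rests on one inequality that holds in every execution.
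\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of dynamic set cover consists of a fixed family of sets and a universe that changes by element insertions and deletions. If each element belongs to at most $f$ sets, then the elements form a hypergraph of rank $f$ on the sets, and any maximal matching of this hypergraph yields an $f$-approximate cover. The task is therefore to maintain a maximal matching in a dynamic hypergraph.

For ordinary graphs, Baswana, Gupta and Sen~\cite{BGS} achieved $O(\log |V|)$ amortized update time against an oblivious adversary, and Solomon~\cite{Sol16} improved this to $O(1)$. For rank $r$, the closest results are:
\begin{itemize}
\item an $O(r^3)$ algorithm and, built on top of it, an $O(r^2)$ algorithm, both by Assadi and Solomon~\cite{AS21};
\item parallel batch-dynamic algorithms by Ghaffari and Trygub~\cite{GT24} and by Blelloch and Brady~\cite{BB25}. The latter is comparatively simple and takes $O(r^3)$ expected amortized work per update.
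\end{itemize}
Update times below $f^2$ are known for set cover if the approximation is relaxed to $(1+\varepsilon)f$~\cite{BSZ}. For maximal matching, we know of no proof of the $O(r^2)$ bound other than the original one. That proof is intricate, and Blelloch and Brady~\cite[Section~1]{BB25} remark that they believe it has gaps.

\paragraph{Our Result.} We prove the main theorem of~\cite{AS21} without using any lemma from the works above.

\begin{theorem*}[Informal]
Against an oblivious adversary, a maximal matching of a rank-$r$ hypergraph can be maintained in $O(r^2)$ amortized update time, and an $f$-approximate set cover in $O(f^2)$ amortized update time. Both bounds hold in expectation and with high probability.
\end{theorem*}

The formal statements are Theorems~\ref{thm:matching} and~\ref{thm:cover}. They hold for update sequences of every length, with no additive term. We work in the sequential model and do not discuss the distributed application in~\cite{AS21}.

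\subsection{Technical overview}

\paragraph{The framework of~\cite{BGS,Sol16,AS21}.} A matched hyperedge of level $\ell$ is drawn at random from a sample of about $w_\ell$ hyperedges, where $w_\ell$ grows geometrically. On average the adversary deletes half of the sample before it hits the matched hyperedge, and these deletions pay for the work. A new matched hyperedge may evict others, but only from lower levels. A vertex that loses its match samples again at its level if it can, and falls otherwise. All of this is due to~\cite{BGS}. From~\cite{AS21} we take three more ideas: a ratio of $\Theta(r)$ between levels, setting the sample aside while the matched hyperedge lives, and singling out the \emph{weak} hyperedges, which have only one vertex of highest level.

\paragraph{The source of the difficulty.} In~\cite{Sol16,AS21}, the number of hyperedges that a vertex has at a given level is unbounded. Changing the level of a vertex may then cost far more than the sample can pay, so the algorithm abandons its choice and passes the cost on to further samples. To do this within $O(r^2)$ time, \cite{AS21} uses a recursive procedure with four cases (one of which splits again), a second sampling method, and charges that are borrowed between recursive calls.

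\paragraph{Bounded buckets.} We prevent this situation from arising. Each vertex has fewer than $w_{\ell+1}$ hyperedges in its level-$\ell$ bucket. Invariants of this kind appear in~\cite{BGS,GKKP17}. Maintaining one costs a logarithmic factor in~\cite{BGS}, which is why~\cite{Sol16} gave it up. Our main observation is that the invariant comes for free under the following rule:
\begin{quote}
A hyperedge never changes its level in place. It leaves all of its buckets and joins a waiting list, from which hyperedges return \emph{one at a time}.
\end{quote}
A returning hyperedge may fill several buckets. We use any one of them as a sample and set that sample aside. The sample contains the returning hyperedge, so this repairs all the other buckets as well.

Consequently, a matched hyperedge of level $\ell$ \emph{always} costs $O(r^2w_\ell)$ time. Each of its vertices sends $O(w_\ell)$ hyperedges to the waiting list, at cost $O(r)$ each, and adjusts $O(rw_\ell)$ counters, at cost $O(1)$ each.

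\paragraph{The role of randomness.} It remains to bound the total size of all samples. Like~\cite{BB25}, we account for evictions in aggregate. This gives one inequality (Lemma~\ref{lem:main}), from which the expected bound follows by linearity and a tail bound follows by an exponential moment. The tail bound has an additive term, as does the one proved in detail in~\cite{AS21}. We remove that term in Section~\ref{sec:cap}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Hypergraph Notation.} The vertex set $V$ is fixed. A hyperedge is a nonempty set of at most $r$ vertices, and parallel hyperedges are allowed. A \emph{matching} is a set of disjoint hyperedges. It is \emph{maximal} if every hyperedge intersects one of its members.

\begin{fact}\label{fact:cover}
The vertices of a maximal matching $M$ form an $r$-approximate minimum vertex cover.
\end{fact}
\begin{proof}
They form a cover by maximality, and there are at most $r|M|$ of them. Any cover needs a separate vertex for each member of $M$.
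\end{proof}

\paragraph{The Model.} The hypergraph is initially empty and undergoes $t$ updates. The adversary is \emph{oblivious}: the sequence is fixed in advance, though the algorithm knows neither the sequence nor $t$. Each insertion creates a new hyperedge, even if the same vertex set was inserted before. A deletion comes with a pointer to its hyperedge. We use a word RAM with word length $b\ge\log_2(|V|+t)$ that can draw a uniform integer from a given range in constant time. Arrays are initialized lazily, with constant overhead per access~\cite[Exercise~2.12]{AHU}.

\section{An $O(r^2)$-Update Time Algorithm}\label{sec:alg}

We write $M$ for the maintained matching. Let $\alpha:=4r$, fix $w_1\in(1/\alpha,1]$, and let $w_\ell:=w_1\alpha^{\ell-1}$ be the \emph{weight} of level $\ell\ge1$. The reader may take $w_1=1$ until Section~\ref{sec:cap}. We will use that
\begin{equation}\label{eq:weights}
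w_1+\dots+w_\ell\le 2w_\ell \qquad\text{and}\qquad 1\le \ell\le\alpha^{\ell-1}<\alpha w_\ell .
\end{equation}

\subsection{Levels, Buckets and Data Structures}

Every vertex $v$ has an integer \emph{level} $\ell(v)\ge0$, initially $0$. An unmatched vertex of positive level is called \emph{stale}. Every hyperedge $e$ is in one of three states.
\begin{itemize}
\item \textbf{Active.} It has a level $\ell(e):=\max_{v\in e}\ell(v)$ and lies in the \emph{bucket} $\cA(v,\ell(e))$ for each $v\in e$. It also has a \emph{counter} $c(e):=|\{v\in e:\ell(v)=\ell(e)\}|$, and it is \emph{weak} if $c(e)=1$.
\item \textbf{Frozen.} It lies in the set $\cD(m)$ of exactly one $m\in M$.
\item \textbf{Pending.} It lies in a waiting list.
\end{itemize}
Frozen and pending hyperedges are in no bucket. All these sets, and the set of stale vertices, are doubly linked lists with sizes and back pointers. Each vertex has an array of its buckets and a pointer to its matched hyperedge. Hence changing the state of a hyperedge, or discarding it, takes $O(r)$ time.

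\begin{invariant}\label{inv}\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item $M$ is a matching. The vertices of each $m\in M$ share one positive level, called the level of $m$. Moreover, $m\in\cD(m)$, and every member of $\cD(m)$ intersects $m$.
\item The stored level, buckets and counter of every active hyperedge are correct.
\item $|\cA(v,\ell)|<w_{\ell+1}$ for all $v\in V$ and $\ell\ge0$.
\end{enumerate}
\end{invariant}

\subsection{The Update Algorithm}

Two procedures change the matching.

\begin{tbox}
\textbf{Procedure $\unmatch(m)$.} Remove $m$ from $M$ and make all of $\cD(m)$ pending. The vertices of $m$ keep their levels.
\end{tbox}

\begin{tbox}
\textbf{Procedure $\match(S,\ell)$.}
\begin{enumerate}[nosep]
\item Choose $m\in S$ uniformly at random, and freeze all of $S$ in $\cD(m)$.
\item \emph{Evict} every $m'\in M$ that intersects $m$ by calling $\unmatch(m')$. Add $m$ to $M$.
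\item \emph{Raise} in turn each $u\in m$ with $\ell(u)<\ell$: make all of $\cA(u,0),\dots,\cA(u,\ell-1)$ pending, increment the counters in $\cA(u,\ell)$, and set $\ell(u):=\ell$.
\end{enumerate}
\end{tbox}

A call $\match(S,\ell)$ is \emph{legal} if the following two conditions hold. First, $S$ consists of $\lceil w_\ell\rceil$ active hyperedges with a common vertex. Second, every vertex of these hyperedges has level at most $\ell$, and less than $\ell$ if it is matched. The hyperedges evicted by such a call contain distinct matched vertices of $m$, which gives the following.

\begin{observation}\label{obs:evict}
A legal call $\match(S,\ell)$ evicts at most $r$ hyperedges, all of level less than $\ell$. The weights of their levels sum to at most $r\cdot w_\ell/\alpha=w_\ell/4$.
\end{observation}

The other two procedures handle a pending hyperedge $e$ and a stale vertex $v$, respectively.

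\begin{tbox}
\textbf{Procedure $\activate(e)$.} Make $e$ active and let $\ell:=\ell(e)$. If now $|\cA(v,\ell)|\ge w_{\ell+1}$ for some $v\in e$, let $S$ be the contents of one such bucket and call $\match(S,\ell+1)$.
\end{tbox}

\begin{tbox}
\textbf{Procedure $\release(v)$.} Let $\ell:=\ell(v)$. If $\cA(v,\ell)$ has at least $w_\ell$ weak hyperedges, let $S$ be any $\lceil w_\ell\rceil$ of them and call $\match(S,\ell)$. Otherwise \emph{drop} $v$: make the weak hyperedges of $\cA(v,\ell)$ pending, decrement the counters of the others, and set $\ell(v):=0$.
\end{tbox}

\paragraph{Handling an update.} To insert $e$, make it pending. To delete $e$, call $\unmatch(e)$ if $e\in M$, and then discard $e$. In both cases, finish with the \emph{repair loop}: apply $\activate$ to pending hyperedges and $\release$ to stale vertices, one call at a time and in any order, until none are left.

\begin{claim}\label{clm:inv}
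Every call to $\match$ is legal, and Invariant~\ref{inv} holds before and after each iteration of the repair loop.
\end{claim}
\begin{proof}
The invariant holds initially. It is preserved by adding a pending hyperedge, by $\unmatch$, and by discarding a hyperedge outside $M$. Suppose it holds at the start of an iteration.

\emph{Legality.} In $\activate$, the chosen bucket has just reached its threshold, so it has exactly $\lceil w_{\ell+1}\rceil$ members. They all contain $v$, and all their vertices have level less than $\ell+1$. In $\release$, the members of $S$ are weak, so their only vertex of level at least $\ell$ is $v$, which is unmatched and has level $\ell$.

\emph{Part (i).} A legal call evicts all matched hyperedges that intersect $m$ and brings all vertices of $m$ to the same level. Every member of $S$ intersects $m$ in the common vertex. The vertices of the other hyperedges of $M$ are neither raised nor dropped.

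\emph{Part (ii).} When $u$ is raised to $\ell$, the hyperedges at $u$ that stay active have level at least $\ell$. When $v$ is dropped from $\ell$, those at $v$ that stay active have a level above $\ell$ or a second vertex of level $\ell$. In both cases no active hyperedge changes its level. The counters that change are exactly those in the level-$\ell$ bucket of the vertex, and they are updated.

\emph{Part (iii).} Buckets grow only in $\activate(e)$, and only by gaining $e$. If some bucket reaches its threshold, then $e\in S$, and Step~1 of $\match$ takes $e$ out of \emph{all} buckets again.
\end{proof}

\begin{claim}\label{clm:max}
The repair loop terminates after at most $2\alpha t^2$ calls to $\match$, and $M$ is then maximal.
\end{claim}
\begin{proof}
Consider the sum, over $m\in M$, of the weight of the level of $m$. It is at most $t^2$, because $|M|\le t$ and $w_\ell\le|S|\le t$ in every legal call. Inside the loop only $\match$ changes this sum, and by Observation~\ref{obs:evict} each call adds at least $3w_1/4>1/(2\alpha)$. This bounds the number of calls. Any other iteration either reduces the number of stale vertices, or keeps that number and reduces the number of pending hyperedges. So the loop terminates.

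At that point no hyperedge is pending. Frozen hyperedges intersect a member of $M$ by (i). The level-$0$ buckets are empty by (iii), as $w_1\le1$. Hence every active hyperedge has a vertex of positive level, and this vertex is matched because it is not stale.
\end{proof}

\section{The Analysis of the Algorithm}\label{sec:analysis}

\subsection{Epochs and Their Costs}

We use the notion of an epoch from~\cite{BGS}.

\begin{definition}[Epoch]
Let $\match(S_i,\ell_i)$ be the $i$-th call to $\match$, and let $m_i$ be the hyperedge it chooses. \textbf{Epoch} $i$ lasts from this call until $m_i$ next leaves $M$, or until the end of the execution. Its \textbf{sample} is $S_i$ and its \textbf{weight} is $W_i:=w_{\ell_i}$. We write $W:=\sum_iW_i$.
\end{definition}

\begin{lemma}\label{lem:cost}
In every execution, the total running time is $O(rt+r^2W)$.
\end{lemma}
\begin{proof}
Assign to epoch $i$ the at most $r$ raises made at its creation. Assign each call $\release(v)$ to the latest earlier epoch $i$ with $v\in m_i$; then $\ell(v)=\ell_i$ when the call starts. After the call, $v$ has level $0$ or belongs to the hyperedge of a newer epoch. So each epoch is also assigned at most $r$ releases.

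\emph{Changes of state.} A hyperedge goes from pending to active, possibly to frozen, and back to pending. It thus suffices to count how often hyperedges become pending. Insertions account for at most $t$ such events. By Invariant~\ref{inv}(iii) and~\eqref{eq:weights}, epoch $i$ accounts for at most
\begin{itemize}[nosep]
\item $w_1+\dots+w_{\ell_i}\le2W_i$ in each of its raises;
\item $W_i$ in each of its releases that drops the vertex;
\item $\lceil W_i\rceil\le(\alpha+1)W_i$ when it ends.
\end{itemize}
This gives $O(t+rW)$ changes of state, each taking $O(r)$ time. Choosing $m_i$ takes $O(|S_i|)$ time, which is dominated by freezing $S_i$.

\emph{Remaining work.} A raise or release of epoch $i$ (not counting the call to $\match$ that a release may make) scans one bucket of level $\ell_i$ a constant number of times and inspects at most $\ell_i$ other list heads. The size of this bucket and $\ell_i$ are both less than $\alpha W_i$. So the at most $2r$ raises and releases take $O(r^2W_i)$ time. Finally, updating $M$ and the list of stale vertices at the start and end of the epoch takes $O(r)=O(r\alpha W_i)$ time.
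\end{proof}

\subsection{Natural and Induced Epochs}

An epoch is \textbf{induced} if it ends with an eviction, and \textbf{natural} otherwise. Order all hyperedges by their deletion times, placing those that are never deleted last, in a fixed order. This order depends only on the update sequence. Let $\rho_i\in\{1,\dots,|S_i|\}$ be the position of $m_i$ within $S_i$ in this order, and let $U_i:=\rho_i/|S_i|\in(0,1]$.

\begin{lemma}\label{lem:main}
In every execution, $\sum_i\left(U_i-\frac14\right)W_i\le t$.
\end{lemma}
\begin{proof}
Let $i$ be natural. A member of $S_i$ stays frozen until it is deleted or the epoch ends. Either the epoch lasts until the end of the execution, or it ends with the deletion of $m_i$, which is the last of the first $\rho_i$ members of $S_i$ to be deleted. In both cases, $S_i$ is the \emph{last} sample that contains any of these $\rho_i$ hyperedges. There are at most $t$ hyperedges, and $W_i\le|S_i|$, so
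\[
\sum_{i\text{ natural}}U_iW_i\;\le\sum_{i\text{ natural}}\rho_i\;\le\; t .
\]
On the other hand, summing Observation~\ref{obs:evict} over all calls to $\match$ gives
\[
\sum_{i\text{ induced}}U_iW_i\;\le\sum_{i\text{ induced}}W_i\;\le\; W/4 .
\]
Adding the two inequalities proves the lemma.
\end{proof}

\subsection{Runtime Analysis}

By Claim~\ref{clm:max}, the number of epochs has a deterministic upper bound. We pad every execution to this number with dummy epochs that have $W_i=0$ and $U_i=1$. Let $\E_i$ denote expectation conditioned on the first $i-1$ random choices. These choices determine $S_i$ and $W_i$. The deletion order is fixed in advance, so given these choices $\rho_i$ is uniform on $\{1,\dots,|S_i|\}$. Therefore
\begin{equation}\label{eq:half}
\E_i[U_i]\ge 1/2 .
\end{equation}
This is the only place where we use that the adversary is oblivious.

\begin{lemma}\label{lem:exp}
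$\E[W]\le4t$. Hence the expected total running time is $O(r^2t)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:half}, $\E[(U_i-\frac14)W_i]\ge\E[W_i]/4$. Sum over $i$ and apply Lemmas~\ref{lem:main} and~\ref{lem:cost}.
\end{proof}

This proves the expected bound in the next theorem. Section~\ref{sec:whp} proves the high probability bound, after a modification of the algorithm that preserves Lemma~\ref{lem:exp}.

\begin{theorem}\label{thm:matching}
For every $r\ge2$, there is a randomized algorithm that maintains a maximal matching of an initially empty rank-$r$ hypergraph on a vertex set $V$. On any fixed sequence of $t$ updates, its total running time is $O(r^2t)$ in expectation. For every $c\ge1$, it is $O(c\,r^2t)$ with probability at least $1-(|V|+t)^{-c}$. The hidden constants are absolute.
\end{theorem}

Given a set system, take the sets as vertices, and represent each element by the hyperedge of the sets that contain it. The rank is at most $f$, and set covers are exactly vertex covers. Fact~\ref{fact:cover} then gives the following.

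\begin{theorem}\label{thm:cover}
Consider a fixed family $\mathcal S$ of sets and an initially empty universe, in which every inserted element lies in at least one and at most $f$ sets. An $f$-approximate set cover can be maintained over any fixed sequence of $t$ element updates in total time $O(f^2t)$ in expectation, and $O(c\,f^2t)$ with probability at least $1-(|\mathcal S|+t)^{-c}$ for every $c\ge1$.
\end{theorem}

\section{Details of the High Probability Bound}\label{sec:whp}

\subsection{A Tail Bound}

\begin{lemma}\label{lem:tail}
Suppose that $W_i\le B$ for all $i$ in every execution. Then $\Pr[W\ge8t+64Bz]\le \exp(-z)$ for all $z\ge0$.
\end{lemma}
\begin{proof}
Let $x_i:=W_i/(8B)\le1/8$ and $y_i:=(U_i-\frac14)x_i$, so that $|y_i|\le x_i$. We have $\exp(-y)\le1-y+y^2$ for $|y|\le1$. Together with~\eqref{eq:half}, this gives
\[
\E_i[\exp(-y_i)]\le1-x_i/4+x_i^2\le1-x_i/8\le\exp(-x_i/8).
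\]
By successive conditioning, $\E[\exp(\sum_i(x_i/8-y_i))]\le1$. By Lemma~\ref{lem:main}, the exponent is at least $(W-8t)/(64B)$. Markov's inequality finishes the proof.
\end{proof}

If there are never more than $N$ hyperedges, we can take $B=N$. The algorithm of Section~\ref{sec:alg} thus runs in $O(r^2(t+N\log N))$ time with probability $1-1/\mathrm{poly}(N)$. This is the bound that~\cite{AS21} derives explicitly; for removing the additive term, that paper refers to the graph case~\cite{Sol16}.

\subsection{Removing the Additive Term}\label{sec:cap}

Following the idea used for graphs in~\cite{Sol16}, we cut off the highest levels, so that all weights are $O(1+t/b)$. The buckets of the top level are then unbounded, but we can afford to scan them $b$ hyperedges at a time.

\paragraph{Phases.} For $T=1,2,4,\dots$, phase $T$ handles the updates with index in $(T/2,T]$. When a new phase is about to begin, we delete all current hyperedges, change the parameters as described below, and insert the hyperedges again. We perform these as ordinary updates, in the order of original insertion. The phases that occur have $T<2t$, so the extended sequence has at most $5t$ updates, and it is still fixed in advance. Phase $T$ has at most $T$ insertions, including the repeated ones.

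\paragraph{The top level.} In phase $T$ we use
\[
B_T:=\lceil T/b\rceil,\qquad L:=1+\lceil\log_\alpha B_T\rceil,\qquad w_\ell:=B_T\,\alpha^{\ell-L}\ \ (1\le\ell\le L),\qquad w_{L+1}:=\infty .
\]
Then $w_1\in(1/\alpha,1]$ and $w_L=B_T$. A bucket of level $L$ never fills up, so no level exceeds $L$. The algorithm only compares weights with integers, so it suffices to store their ceilings.

The parameters change only when the hypergraph is empty and all levels are $0$. Hence the change preserves Invariant~\ref{inv}, and no epoch spans two phases. All the proofs above therefore apply to the extended sequence, with one exception: Lemma~\ref{lem:cost} allows only $O(rw_L)$ time for scanning a bucket of level $L$. The next claim provides the three operations for which such scans are used.

\begin{claim}\label{clm:words}
With $O(r)$ extra time per update and per change of state, each of the following can be done in $O(rw_L)$ time: incrementing all counters in $\cA(v,L)$, decrementing them, and listing $w_L$ weak hyperedges of $\cA(v,L)$ (or all of them, if there are fewer).
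\end{claim}
\begin{proof}
Split the hyperedges of the phase, in order of insertion, into at most $B_T=w_L$ \emph{blocks} of size at most $b$. A subset of a block fits in one word. The level-$L$ counters of a block are stored as words $C_1,\dots,C_r$, where $C_j$ marks its active hyperedges of level $L$ with counter $j$. Each vertex $v$ keeps a list of the blocks in which it occurs. With each such block it stores a word $P$ marking the hyperedges that contain $v$, whether or not they have been deleted. A new hyperedge always belongs to the latest block, so an insertion touches only the ends of these lists. All this can be maintained, and discarded after the phase, within the stated extra time.

To increment the counters in $\cA(v,L)$, go through the blocks of $v$ and set, simultaneously for all $j$,
\[
C_j:=(C_j\wedge\neg P)\vee(C_{j-1}\wedge P).
\]
To decrement, use $C_{j+1}$ in place of $C_{j-1}$. Here $C_0=C_{r+1}=0$; by Invariant~\ref{inv}(ii), counters never leave the range $1,\dots,r$. Both operations take $O(r)$ time per block. The weak hyperedges of $\cA(v,L)$ are the set bits of the words $C_1\wedge P$. They can be listed in constant time each, because the most significant set bit of a word can be found in constant time~\cite{FW93}.
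\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
The matching is maximal after every update by Claim~\ref{clm:max}. By Lemma~\ref{lem:cost} and Claim~\ref{clm:words}, the total time is $O(rt+r^2W)$. By Lemma~\ref{lem:exp}, applied to the extended sequence, $\E[W]\le20t$.

Let $T<2t$ be the last phase, so that all epochs have weight at most $B:=B_T$. If $B=1$, every sample is a single hyperedge and every $U_i$ equals $1$. Lemma~\ref{lem:main} then gives $W\le20t/3$ in every execution. Otherwise $T>b$, and so $B\le2T/b\le4t/b$. Lemma~\ref{lem:tail} with $z=cb$ gives
\[
\Pr\bigl[W\ge(40+256c)\,t\bigr]\le\exp(-cb)\le(|V|+t)^{-c}.\qedhere
\]
\end{proof}

\end{document}
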